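# Inverse scattering transform and a Painlevé II polarization wall for the coupled modified Korteweg-de Vries equation with non-parallel nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing $n$-component coupled modified Korteweg-de Vries (cmKdV) equation with nonzero boundary conditions $q\to q_\pm$. The unit vectors $q_\pm$ may have any non-orthogonal directions. The initial datum is smooth and converges exponentially, and it may be of any size. No assumption is made on eigenvalues, spectral singularities or the behavior at the branch points. A maximum principle for subharmonic functions gives bounds on the eigenfunctions that hold for all times. It follows that the solution is global, is determined by a uniquely solvable Riemann-Hilbert (RH) problem, and grows at most like a power of $\log t$ together with all its derivatives. We then determine the long-time behavior of the polarization matrix $qq^\dagger$, in integrated form and with a logarithmic error. It turns from $q_+q_+^\dagger$ to $q_-q_-^\dagger$ across a wall of width $t^{1/3}$ that travels at speed $3$. The turning angle is the integral of an Ablowitz-Segur solution of the Painlevé II equation, which depends only on the angle between the boundary vectors.

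## 1. Introduction

The focusing modified Korteweg-de Vries (mKdV) equation $u_t+6u^2u_x+u_{xxx}=0$ is a basic integrable model of nonlinear dispersive waves. Its multi-component version is the cmKdV equation

$$q_t+q_{xxx}+3|q|^2q_x+3qq^\dagger q_x=0,\qquad q(x,t)\in\mathbb C^n,\quad n\ge2. \tag{1.1}$$

For real $q=(u,v)^T$ it consists of $u_t+u_{xxx}+6u^2u_x+3v^2u_x+3uvv_x=0$ and the same equation with $u,v$ exchanged. Zhang, Tian and Yang [1] formulated an RH problem for the two-component case with parallel nonzero boundary conditions (NZBCs), and derived soliton formulas from its simple poles; see also [2]. The system printed in [1] has the opposite sign of the nonlinearity, but the Lax pair analyzed there is that of (1.1).

In this work the NZBCs are

$$\lim_{x\to\pm\infty}q=q_\pm,\qquad |q_\pm|=1,\qquad q_+^\dagger q_-\neq0. \tag{1.2}$$

Any other common amplitude is reduced to $1$ by scaling. We assume throughout that $q(\cdot,0)$ is smooth, that $q(\cdot,0)-q_\pm$ and all its derivatives decay faster than any power as $x\to\pm\infty$, and that for some $\gamma>0$

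$$|q(x,0)-q_\pm|\le Ce^{-\gamma|x|},\qquad \pm x\ge0. \tag{1.3}$$

To state the main result, write $q_-=e^{i\beta}(q_+\cos\alpha+q^\perp\sin\alpha)$, where $0\le\alpha<\pi/2$ and $q^\perp$ is a unit vector orthogonal to $q_+$. Let $p$ be the real solution of

$$p''=\tau p-2p^3,\qquad p(\tau)\sim\tan\alpha\,\operatorname{Ai}(\tau)\quad(\tau\to+\infty),$$

and put

$$\vartheta(\tau)=\int_\tau^\infty p,\qquad \mathbf n=q_+\cos\vartheta+q^\perp\sin\vartheta,\qquad P(\tau)=\mathbf n\mathbf n^\dagger. \tag{1.4}$$

Since $\vartheta(-\infty)=\alpha$ by [3], we have $P(\pm\infty)=q_\pm q_\pm^\dagger$. We prove in Theorem 7.1 that for all $x\in\mathbb R$ and $t\ge2$,

$$\left\|\int_x^\infty\left[(qq^\dagger)(y,t)-P\Big(\frac{y-3t}{(3t)^{1/3}}\Big)\right]dy\right\|\le C\big(\log^2t+\log(2+|x|)\big). \tag{1.5}$$

When $\alpha\ne0$, the wall contributes a term of order $t^{1/3}$ to this integral, so (1.5) resolves its profile.

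Our data are smoother and decay faster than those admitted in the direct problem of [1]. In return, we go beyond [1] in three respects.

(i) The number of components is arbitrary, and the boundary vectors need not be parallel.

(ii) The scattering coefficients may have zeros of any order anywhere, including on the continuous spectrum. Global existence and solvability of the RH problem are proved.

(iii) We describe the long-time polarization of every such solution, whether or not it is reflectionless.

The inverse scattering transform for vector equations with parallel NZBCs was developed in [4, 5, 6], and non-parallel NZBCs were treated for defocusing systems in [7, 8]. Long-time asymptotics for the Manakov system with NZBCs have recently been obtained by the Deift-Zhou method [9] in the defocusing case [10, 11] and in the focusing case [12]. These works give pointwise expansions. They require parallel boundary vectors and generic spectral data, and [12] excludes solitons. Painlevé II regions are also known for mKdV-type equations [9, 13, 14], where the transcendent describes a term of size $t^{-1/3}$. In (1.5) it describes a rotation of order one, as it does for corners in the planar curve flow of [15]. To our knowledge, no long-time result was previously available for (1.1) with non-parallel NZBCs.

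There are two difficulties. First, the jump matrix does not tend to the identity at $k=\infty$, and it is this point that produces the wall. Second, the branch cut may carry spectral singularities, where the usual local parametrices are not available. We construct no parametrix at any finite point. Instead we bound the eigenfunctions by a maximum principle, and then compare them with the Painlevé model near $k=\infty$ only. A priori bounds were used in place of parametrices, in a different setting, in [16].

The paper is arranged in the following way. Section 2 constructs the eigenfunctions, and Section 3 gives their symmetries. The key estimate is proved in Section 4. Section 5 contains the RH problem and global existence. The Painlevé model is studied in Section 6, and (1.5) is proved in Section 7.

## 2. Direct scattering

### 2.1. Notation and local solutions

Unless stated otherwise, constants $C$ and those in $O(\cdot)$ depend only on the initial datum and on displayed indices. We put

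$$\Lambda=\log^2(3+t),\qquad \rho=\tan\alpha,\qquad P_+=q_+q_+^\dagger .$$

A semicolon separates blocks stacked vertically. Equation (1.1) is invariant under constant unitary maps, so we take $q_+=e_1$ and $q^\perp=e_2$. Let $E_+=(e_2,\dots,e_n)$, and let the columns of $E_-$ be an orthonormal basis of the orthogonal complement of $q_-$. Then $|\det(E_-^\dagger E_+)|=\cos\alpha\ne0$.

Fix a smooth function $q_b$ equal to $q_\pm$ for $\pm x\ge1$.

**Lemma 2.1.** *There is a unique maximal solution of (1.1), on an interval $[0,T_*)$, such that $q-q_b$ is a smooth function of $t$ with values in the Schwartz class. If $T_*<\infty$, then some norm $\|\partial_x^jq\|_\infty$ is unbounded on $[0,T_*)$.*

*Proof.* The function $w=q-q_b$ satisfies

$$w_t+w_{xxx}+\mathcal A(q)w_x=-q_b'''-\mathcal A(q)q_b',\qquad \mathcal A(q)=3(|q|^2I+qq^\dagger).$$

Since $\mathcal A$ is Hermitian, this is a symmetric hyperbolic system with the additional skew-adjoint term $w_{xxx}$. The energy method [17] gives a unique $H^\infty$ solution on an interval whose length depends only on $\|w(0)\|_{H^2}$.

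Let $N_{l,m}=\sum_{j\le m}\|\langle x\rangle^l\partial_x^jw\|_2^2$. Integration by parts with truncated weights gives

$$\frac{d}{dt}N_{l,m}\le c\,(1+N_{l,m}+N_{l-1,m+2}).$$

The last term is absent for $l=0$, and $c$ is controlled by $\|q\|_{W^{m+1,\infty}}$. Gronwall's inequality and induction on $l$ prove both claims. ∎

We work on $[0,T_*)$ until Theorem 5.1 shows that $T_*=\infty$.

### 2.2. Lax pair and uniformization

Equation (1.1) is the compatibility condition of $\Phi_x=U\Phi$ and $\Phi_t=V\Phi$, where

$$U=ik\sigma+Q,\qquad \sigma=\begin{pmatrix}I_n&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},$$

$$V=4ik^3\sigma+4k^2Q-2ik\sigma(Q_x-Q^2)+2Q^3-Q_{xx}+[Q_x,Q].$$

The adjoint Lax pair, for row vectors, is $\widetilde\Phi_x=-\widetilde\Phi U$, $\widetilde\Phi_t=-\widetilde\Phi V$. We write $U_\pm$ and $Q_\pm$ for the limits as $x\to\pm\infty$.

Let $\lambda^2=k^2+1$ and $z=k-\lambda$, so that

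$$k=\tfrac12(z-z^{-1}),\qquad \lambda=-\tfrac12(z+z^{-1}),\qquad k+\lambda=-z^{-1}.$$

The uniformization variable of [1] is $-1/z$. Let $D=\{|z|<1,\ \operatorname{Im}z>0\}$. On $\overline D\setminus\{0\}$ we have $\operatorname{Im}k\ge\operatorname{Im}\lambda\ge0$. The point $z=0$ corresponds to $k=\infty$. The closed upper unit semicircle $\mathcal C$ corresponds to the two sides of the cut $[0,i]$. The map $z\mapsto\hat z=-1/z$ fixes $k$ and reverses the sign of $\lambda$.

The phases are

$$\theta_1=\lambda(x-6t)+4t\lambda^3,\qquad \theta_2=kx+4k^3t,\qquad \Theta=\operatorname{diag}(\theta_1,\theta_2I_{n-1},-\theta_1).$$

A direct calculation gives

$$\theta_2-\theta_1=(x-3t)z+tz^3. \tag{2.1}$$

Let $\Psi(x,t,k)$ be the matrix solution of the Lax pair with $\Psi(0,0,k)=I$. It is entire in $k$, and $\det\Psi=e^{i(n-1)\theta_2}$.

### 2.3. Analytic properties and asymptotic behavior

Define a column $\mu_3$, a row $\nu_3$, an $(n+1)\times(n-1)$ matrix $\mu_2$ and an $(n-1)\times(n+1)$ matrix $\nu_2$ by

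$$\begin{aligned}
\mu_3&=(-izq_-;1)+\int_{-\infty}^xe^{(U_-+i\lambda)(x-y)}(Q-Q_-)\mu_3\,dy,\\
\nu_3&=(izq_+^\dagger,1)+\int_x^\infty\nu_3(Q-Q_+)e^{(U_++i\lambda)(y-x)}\,dy,\\
\mu_2&=(E_+;0)-\int_x^\infty e^{(ik-U_+)(y-x)}(Q-Q_+)\mu_2\,dy,\\
\nu_2&=(E_-^\dagger,0)-\int_{-\infty}^x\nu_2(Q-Q_-)e^{(ik-U_-)(x-y)}\,dy.
\end{aligned}\tag{2.2}$$

The functions $\mu_2$ and $\nu_2$ depend on $z$ only through $k$.

**Lemma 2.2.**

(a) *These four functions are analytic in $D$ and continuous on $\overline D$. For fixed $(x,t)$ they have complete asymptotic expansions in powers of $z$ as $z\to0$ in $\overline D$.*

(b) *The functions $\Phi_3=\mu_3e^{-i\theta_1}$ and $\Phi_2=\mu_2e^{i\theta_2}$ solve the Lax pair. The functions $\widetilde\Phi_3=\nu_3e^{i\theta_1}$ and $\widetilde\Phi_2=\nu_2e^{-i\theta_2}$ solve the adjoint pair.*

(c) *At $(x,t)=(0,0)$, all four continue analytically to a connected neighborhood $\mathcal N$ of $\mathcal C$ that is invariant under $z\mapsto\hat z$.*

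(d) *$\|\mu_2\|\le1$ on $\overline D$.*

*Proof.* The matrix $U_\pm$ acts as $ik$ on the columns of $(E_\pm;0)$. On their two-dimensional orthogonal complement,

$$e^{U_\pm s}=\cos\lambda s+\lambda^{-1}U_\pm\sin\lambda s .$$

For $s\ge0$ it follows that $\|e^{(U_\pm+i\lambda)s}\|\le C(1+s)$ on $\overline D\setminus\{0\}$, and the factor $1+s$ can be dropped for $|z|\le\frac12$. Also $\|e^{(ik-U_\pm)s}\|\le1$ there. In a small neighborhood of $\mathcal C$, both kernels are bounded by $Ce^{\gamma s/2}$. The Neumann series therefore give analyticity and continuity for $z\neq0$, and together with (1.3) they give (c).

Write $\mu_3=(A;B)$, with $B$ scalar. The $x$-equation is

$$A_x=-iz^{-1}A+qB,\qquad B_x=-izB-q^\dagger A .$$

Substituting $A=\sum A_jz^j$ and $B=\sum B_jz^j$ gives $A_0=0$, $B_0=1$, $A_1=-iq$ and

$$\partial_xA_j=-iA_{j+1}+qB_j,\qquad \partial_xB_j=-iB_{j-1}-q^\dagger A_j\qquad(j\ge1). \tag{2.3}$$

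We fix the constants of integration by $B_j(-\infty)=0$. By induction, each coefficient tends rapidly at $-\infty$ to the corresponding coefficient of $(-izq_-;1)$. The partial sum of order $N\ge2$ then has the correct limit, and it solves the equation up to an error $O(z^N)$ in $L^1(-\infty,x)$. The Volterra kernel is bounded, so this sum differs from $\mu_3$ by $O(z^N)$. The other three functions are treated in the same way. This proves (a).

The $x$-equations in (b) follow from (2.2). The function $e^{i\theta_1}(\partial_t-V)\Phi_3$ solves the $x$-equation of $\mu_3$ and tends to zero at $-\infty$. It therefore solves the homogeneous Volterra equation and vanishes. The other cases are identical.

Finally, for a constant vector $c$,

$$\partial_x|\mu_2c|^2=4\operatorname{Im}k\,|(\mu_2c)_{n+1}|^2\ge0,$$

and $|\mu_2c|\to|c|$ at $+\infty$. This proves (d). ∎

Up to errors $O(z^2)$ for fixed $(x,t)$, the expansions are

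$$\begin{aligned}
\mu_3&=\Big(-izq;\ 1+iz\int_{-\infty}^x(|q|^2-1)\,dy\Big),\\
\nu_3&=\Big(izq^\dagger,\ 1+iz\int_x^\infty(|q|^2-1)\,dy\Big),\\
\mu_2&=\Big(E_++iz\int_x^\infty qq^\dagger E_+\,dy;\ -izq^\dagger E_+\Big).
\end{aligned}\tag{2.4}$$

Moreover $\nu_2=(E_-^\dagger,0)+O(z)$.

The product of an adjoint solution and a solution is independent of $(x,t)$. Hence $a=\nu_3\mu_3$ and $d=\det(\nu_2\mu_2)$ depend only on $z$, and

$$a(z)=1+iz\int_{\mathbb R}(|q|^2-1)\,dy+O(z^2),\qquad |d(0)|=\cos\alpha . \tag{2.5}$$

In particular $\int_{\mathbb R}(|q|^2-1)\,dy$ is conserved. Neither $a$ nor $d$ vanishes identically, so each has finitely many zeros on $\mathcal C$.

Letting $x\to+\infty$ in $\widetilde\Phi_3\Phi_2$ and $x\to-\infty$ in $\widetilde\Phi_2\Phi_3$, and using $\operatorname{Im}(k+\lambda)\ge0$, we also obtain

$$\nu_3\mu_2=0,\qquad \nu_2\mu_3=0. \tag{2.6}$$

### 2.4. The auxiliary eigenfunction

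As in [4, 5, 6], the missing column is a cross product of adjoint eigenfunctions. Define $\mu_1$ by

$$\eta\mu_1=c_0\det(\eta;\nu_2;\nu_3)\qquad\text{for every row vector }\eta .$$

Then

$$\nu_2\mu_1=0,\qquad \nu_3\mu_1=0. \tag{2.7}$$

At $z=0$ the vector $\mu_1$ is a nonzero multiple of $(q_-;0)$. We choose the constant $c_0$ so that it equals $(e_1+\rho e_2;0)$.

Put $\Phi_1=\mu_1e^{i\theta_1}$. If $\eta$ solves the adjoint pair, then

$$\eta\Phi_1=c_0\det\Psi\,\det(\eta;\widetilde\Phi_2;\widetilde\Phi_3)$$

is constant. Hence $\Phi_1$ solves the Lax pair.

Let $M=(\mu_1,\mu_2,\mu_3)$ and $M_0(z)=M(0,0,z)$. We have shown that, on $\overline D$,

$$M=\Psi M_0e^{-i\Theta},\qquad \det M=\det M_0,\qquad M|_{z=0}=\Gamma:=\begin{pmatrix}1&0\\ \rho&1\end{pmatrix}\oplus I_{n-1}. \tag{2.8}$$

The first formula also defines $M$ for $z\in\mathcal N$. We fix $r_0\in(0,\frac15]$ such that $\det M_0\ne0$ for $z\in\overline D$, $|z|\le r_0$.

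## 3. Symmetries

### 3.1. The first symmetry

Since $U(\bar k)^\dagger=-U(k)$ and $V(\bar k)^\dagger=-V(k)$, we have $\Psi(\bar k)^\dagger\Psi(k)=I$. For real $z$ the phases are real, and (2.8) gives

$$M^\dagger M=e^{i\Theta}Je^{-i\Theta},\qquad J(z):=M_0(z)^\dagger M_0(z). \tag{3.1}$$

In particular, $|\mu_1|$ and $|\mu_3|$ are independent of $(x,t)$ for real $z$.

**Lemma 3.1.** *For real $z\to0$ and every $N$,*

$$J=\Gamma^\dagger\Gamma+zJ_1+O(z^2),\qquad Je_{n+1}=(1+z^2)e_{n+1}+O(z^N),$$

*where $J_1$ is a constant matrix that is block diagonal with blocks of sizes $n$ and $1$.*

*Proof.* The first formula follows from Lemma 2.2(a). Letting $x\to-\infty$ gives $|\mu_3|^2=1+z^2$.

For real $z$, the vectors $\mu_3$ and $\nu_3^\dagger$ solve the same $x$-equation. By (2.3), a formal solution of this equation is unique up to multiplication by a scalar series in $z$. So at $(0,0)$ the vector $\mu_3$ equals a scalar multiple of $\nu_3^\dagger$ up to $O(z^N)$. Now (2.6) and (2.7) give $\mu_1^\dagger\mu_3=O(z^N)$ and $\mu_2^\dagger\mu_3=O(z^N)$. Since $J$ is Hermitian, the form of $J_1$ follows. ∎

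### 3.2. The second symmetry

The map

$$\lambda\mapsto z=i\sqrt{1-\lambda^2}-\lambda$$

takes the slit plane $\mathbb C\setminus\{\lambda\in\mathbb R:|\lambda|\ge1\}$ conformally onto the upper half-plane. It takes $\{\operatorname{Im}\lambda>0\}$ onto $D$ and $[-1,1]$ onto $\mathcal C$, and it turns $\lambda\mapsto-\lambda$ into $z\mapsto\hat z$. Here and in Section 4 we regard the eigenfunctions as functions of $\lambda$. The next lemma shows that $\mu_1$ and $\mu_3$ satisfy closed relations near the cut, in which $\theta_2$ does not occur.

**Lemma 3.2.** *There are $\delta\in(0,\frac13]$, an even monic polynomial $\Pi$ with all zeros in $[-1,1]$, and functions $c_1,\dots,c_4$ of $\lambda$ alone, with the following properties. On the part of the slit plane in $\mathcal U=\{\operatorname{dist}(\lambda,[-1,1])\le\delta\}$,*

$$\begin{aligned}
\mu_1(\lambda)&=c_1e^{-2i\theta_1}\mu_3(\lambda)+c_2\,\mu_3(-\lambda),\\
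\mu_3(\lambda)&=c_3e^{2i\theta_1}\mu_1(\lambda)+c_4\,\mu_1(-\lambda).
\end{aligned}\tag{3.2}$$

*The functions $c_j$, $1/c_2$, $1/c_4$, $c_1/c_2$ and $c_3/c_4$ are all bounded there by $C/|\Pi(\lambda)|$.*

*Proof.* Take $(x,t)=(0,0)$, and take $z\in\mathcal C$ with $z\ne i$ and $a(z)d(z)\ne0$. The matrix $\nu_2$ has rank $n-1$ and is the same at $z$ and $\hat z$. By (2.6) and (2.7), its two-dimensional kernel contains $\mu_1(z)$, $\mu_1(\hat z)$, $\mu_3(z)$ and $\mu_3(\hat z)$. We check that three pairs of these vectors are independent.

- The vectors $\mu_3(z)$ and $\mu_3(\hat z)$ are independent, because the corresponding solutions behave like $e^{\mp i\lambda x}$ at $-\infty$, with $\lambda$ real and nonzero.
- In the same way, $\nu_3(z)$ and $\nu_3(\hat z)$ are independent. Both annihilate $\mu_2$, whereas $\nu_2\mu_2$ is invertible. So these two rows and the rows of $\nu_2$ form a basis. Hence $\mu_1(z)$ and $\mu_1(\hat z)$ are independent.
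- The vectors $\mu_1(z)$ and $\mu_3(z)$ are independent, because $\mu_1\neq0$, $\nu_3\mu_1=0$ and $\nu_3\mu_3=a\neq0$.

Thus (3.2) holds at these points, with $c_2c_4\ne0$. By Cramer's rule the $c_j$ are meromorphic in $z\in\mathcal N$, and the identities extend to $\mathcal N$ by analytic continuation. Multiplying by $\Psi(x,t,k)$ gives (3.2) for all $(x,t)$, because $\theta_1$ is odd in $\lambda$.

Choose $\delta$ so small that the image of $\mathcal U$ lies in $\mathcal N$ and contains no zeros or poles of the nonzero $c_j$ other than the finitely many points $z_l$ on $\mathcal C$. Since $|\lambda(z)-\lambda(z_l)|\le C|z-z_l|$, we may take $\Pi$ to be a sufficiently high power of $\prod_l(\lambda^2-\lambda(z_l)^2)$. ∎

## 4. Estimates of the eigenfunctions

**Theorem 4.1.** *For all $x\in\mathbb R$ and $0\le t<T_*$,*

$$\|M(x,t,z)\|+\|M(x,t,z)^{-1}\|\le C\qquad\text{for }z\in\overline D,\ |z|\le r_0/\Lambda .$$

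*Proof.* By continuity we may assume $t>0$. Fix $(x,t)$.

*Step 1: three subharmonic functions.* By (3.1), there is $K\ge1$, independent of $(x,t)$, that bounds $|\mu_1|$ and $|\mu_3|$ on the upper sides of the slits $\{\lambda\in\mathbb R:|\lambda|\ge1\}$, and on their lower sides within $\mathcal U$. For $\operatorname{Im}\lambda>0$ put

$$W(\lambda)=W(-\lambda)=\log\max\{K,|\mu_1(\lambda)|,|\mu_3(\lambda)|\}.$$

On the real axis, define $W$ as the larger of its two one-sided limits. On $\mathcal U$ put

$$W_j(\lambda)=\log\max\{K,|\mu_j(\lambda)|,|\mu_j(-\lambda)|\},\qquad j=1,3.$$

On the slits, all three functions are continuous and equal to their minimum value $\log K$. So the sub-mean value inequality holds there trivially. It follows that $W_1$ and $W_3$ are even, continuous and subharmonic on $\mathcal U$. The function $W$ is upper semicontinuous on $\mathbb C$ and subharmonic off $[-1,1]$. It is bounded for our fixed $(x,t)$, by Lemma 2.2(a).

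*Step 2: comparison near the cut.* Let $\lambda_0=\sqrt{\max(6t-x,0)/(12t)}$. For $s\in[-1,1]$ put

$$r(s)=\big||s|-\lambda_0\big|,\qquad \ell(s)=\delta\min\Big\{1,\max\Big\{r(s),\frac1{2+t}\Big\}\Big\}.$$

We claim that for each $s$ there is $j\in\{1,3\}$ such that

$$|W-W_j|\le C-\log|\Pi|\qquad\text{on }\{|\lambda-s|\le\ell(s)\}. \tag{4.1}$$

Let $\theta_1'$ denote the derivative in $\lambda$. On the upper half of this disc,

$$\operatorname{Im}\theta_1(\lambda)=\operatorname{Im}\lambda\,\big(\theta_1'(s)+\varepsilon\big),\qquad |\varepsilon|\le24t|s|\ell+12t\ell^2 .$$

If $r(s)\ge1/(2+t)$, then $\ell\le r/3$, and

$$|\theta_1'(s)|\ge12t|s^2-\lambda_0^2|\ge12\,t\,r\max\{|s|,r\}\ge|\varepsilon| .$$

Otherwise $\ell\le1/(2+t)$, and $|\varepsilon|\operatorname{Im}\lambda\le36t\ell^2\le C$.

Suppose that $\theta_1'(s)\le0$. In both cases $\operatorname{Im}\theta_1\le C$, so $e^{-2i\theta_1}$ is bounded on the upper half-disc. The first identity in (3.2) bounds $\mu_1(\lambda)$ in terms of $\mu_3(\pm\lambda)$. It also bounds $\mu_3(-\lambda)$ in terms of $\mu_1(\lambda)$ and $\mu_3(\lambda)$. Each bound loses a factor $C/|\Pi|$. This gives (4.1) with $j=3$ on the upper half-disc.

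The same holds on the upper half-disc about $-s$, because $\theta_1'$ and $\ell$ are even. Evenness of $W$, $W_3$ and $\Pi$ then gives the lower half-disc about $s$, and the diameter follows by taking limits. If $\theta_1'(s)>0$, the second identity in (3.2) gives (4.1) with $j=1$ in the same way.

*Step 3: the maximum principle.* Let $dm=ds/\ell(s)$ on $[-1,1]$. Its total mass satisfies $|m|\le C\log(2+t)$. For a number $b>0$ to be chosen, put

$$\kappa=\deg\Pi+b|m|,\qquad h(\lambda)=\log|\Pi(\lambda)|+b\int\log|\lambda-s|\,dm(s)-\kappa\int_2^3\log|\lambda-s|\,ds .$$

For $|\lambda|\ge2$ and $|s|\le1$, the difference $\log|\lambda-s|-\int_2^3\log|\lambda-s'|\,ds'$ is uniformly bounded. Hence

$$|h(\lambda)|\le C\kappa\qquad(|\lambda|\ge2). \tag{4.2}$$

The function $G=W+h$ is upper semicontinuous and bounded above. It is subharmonic outside $[-1,1]\cup[2,3]$, and $\infty$ is a removable singularity. By the maximum principle, $G$ attains its supremum over $\mathbb C$ on $[-1,1]\cup[2,3]$.

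Suppose that the supremum is attained at $s_*\in[-1,1]$. Then $\Pi(s_*)\ne0$. Let $\ell_*=\ell(s_*)$, and let $\langle\cdot\rangle$ denote the mean over the circle $|\lambda-s_*|=\ell_*$. Using (4.1), the subharmonicity of $W_j$, and (4.1) again, we get

$$(W+\log|\Pi|)(s_*)\le\langle W_j\rangle+C\le\langle W+\log|\Pi|\rangle-2\langle\log|\Pi|\rangle+2C .$$

Recall that $\langle\log|\lambda-s|\rangle=\log\max\{\ell_*,|s_*-s|\}$. This gives first

$$\langle\log|\Pi|\rangle\ge\deg\Pi\cdot\log\ell_*\ge-C\log(2+t).$$

It also gives

$$\Big\langle\int\log|\lambda-s|\,dm\Big\rangle-\int\log|s_*-s|\,dm=\int\log^+\frac{\ell_*}{|s_*-s|}\,dm\ge\frac12 .$$

For the last inequality, note that $[-1,1]$ contains an interval of length $\ell_*$ with endpoint $s_*$. On this interval $\ell\le2\ell_*$, because $\ell$ is $\delta$-Lipschitz.

The last term of $h$ is harmonic on the disc. Adding these estimates, we find

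$$G(s_*)\le\langle G\rangle+C_1\log(2+t)-b/2,$$

with $C_1$ independent of $b$. Choose $b=4C_1\log(2+t)$. Then $G(s_*)<\langle G\rangle$, which is impossible at a maximum.

So the supremum is attained on $[2,3]$, where $W=\log K$. Since $\kappa\le C\Lambda$, (4.2) yields

$$W(\lambda)\le\log K+C\Lambda\qquad(|\lambda|\ge2).$$

*Step 4: conclusion.* In the domain $\{|\lambda|>2,\ \operatorname{Im}\lambda>0\}$, the bounded subharmonic function $W-\log K$ vanishes on the real part of the boundary. It is at most $C\Lambda$ on the semicircle, whose harmonic measure is $O(1/|\lambda|)$. Therefore

$$W(\lambda)\le\log K+C\Lambda/|\lambda| .$$

If $|z|\le r_0/\Lambda$, then $|\lambda|\ge2\Lambda$, so $\mu_1$ and $\mu_3$ are bounded. Lemma 2.2(d) bounds $\mu_2$. Finally, $\det M=\det M_0$ is bounded away from zero, so $M^{-1}$ is bounded too. ∎

## 5. Riemann-Hilbert problem

For $|z|\le r_0$ and $\operatorname{Im}z<0$, define $M(z)=(M(\bar z)^\dagger)^{-1}$, and define $M_0$ in the same way. This replaces any continuation from $D$. By the first symmetry, $M=\Psi M_0e^{-i\Theta}$ still holds. The bounds of Theorem 4.1 now hold in both half-discs of radius $r_0/\Lambda$. By (3.1), the boundary values from above and below satisfy

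$$M_+=M_-e^{i\Theta}Je^{-i\Theta},\qquad z\in(-r_0,r_0). \tag{5.1}$$

**Theorem 5.1.** *The solution is global, that is, $T_*=\infty$. For all $t\ge0$ and $j\ge0$,*

$$\sup_x|\partial_x^jq(x,t)|\le C_j\Lambda^{j+1},\qquad \sup_x\Big|\int_x^\infty(|q|^2-1)\,dy\Big|\le C\Lambda . \tag{5.2}$$

*Proof.* Let $r=r_0/\Lambda$. Put $F=Me_{n+1}$ in the upper half-disc and $F=(1+z^2)Me_{n+1}$ in the lower one. Then $|F|\le C$. By (5.1) and Lemma 3.1, $|F_+-F_-|\le C_N|z|^N$ for every $N$. Cauchy's formula reads

$$F(z)=\frac1{2\pi i}\oint_{|s|=r}\frac{F(s)}{s-z}\,ds+\frac1{2\pi i}\int_{-r}^r\frac{F_+(s)-F_-(s)}{s-z}\,ds. \tag{5.3}$$

Expand it as $z\to0$ along the positive imaginary axis, where $F=\mu_3$. The coefficient of $z^j$ is obtained by replacing $(s-z)^{-1}$ with $s^{-j-1}$. Hence the coefficients in (2.3) satisfy

$$|A_j|+|B_j|\le C_j\Lambda^j .$$

Give $A_j$, $B_j$ and their conjugates the weight $j$. Since $q=iA_1$, (2.3) shows that differentiation in $x$ raises the weight by at most one. So $\partial_x^jq$ is a polynomial in these coefficients whose terms have weight at most $j+1$. This proves the first bound in (5.2).

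The second bound follows from the bound on $B_1$, from (2.4), and from the conservation law after (2.5). The constants do not depend on $T_*$, so Lemma 2.1 gives $T_*=\infty$. ∎

The punctured disc $0<|z|<r_0$ corresponds to the exterior of an ellipse $\mathcal E$ in the $k$-plane. Following the robust transform of Bilman and Miller [18], we use $\Psi$ inside $\mathcal E$. The jump on $\mathcal E$ then takes the place of all residue conditions.

**Theorem 5.2.** *For every $x\in\mathbb R$ and $t\ge0$ there is exactly one matrix function $\mathsf M(k)$ with the following properties.*

1. *It is analytic off $\mathcal E$ and off the part of $\mathbb R$ outside $\mathcal E$. It is continuous up to the boundary in each of the three regions.*
2. *It satisfies $\mathsf M_{\rm out}=\mathsf M_{\rm in}M_0e^{-i\Theta}$ on $\mathcal E$, and the jump relation (5.1) on the two real rays.*
3. *As $k\to\infty$, it tends to $\Gamma$ in the upper half-plane and to $(\Gamma^\dagger)^{-1}$ in the lower half-plane.*

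*The solution of the cmKdV equation is*

$$q_j(x,t)=-2i\lim_{k\to i\infty}k\,\mathsf M_{j,n+1}(k),\qquad j=1,\dots,n.$$

*Proof.* Take $\mathsf M=\Psi$ inside $\mathcal E$ and $\mathsf M=M$ outside. This function has the three properties and a bounded inverse. If $\mathsf M'$ is another solution, then $\mathsf M'\mathsf M^{-1}$ is entire and tends to $I$, so $\mathsf M'=\mathsf M$. The reconstruction formula follows from (2.4) and $z\sim-1/(2k)$. ∎

## 6. The Painlevé II model

For real $\tau$ put $\varphi=\tau\zeta+\frac43\zeta^3$ and

$$L=\begin{pmatrix}1&0\\ \rho e^{2i\varphi}&1\end{pmatrix},\qquad L^*=\begin{pmatrix}1&\rho e^{-2i\varphi}\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Orient the lines $\operatorname{Im}\zeta=\pm1$ from left to right. Consider the RH problem for a bounded function $Y(\zeta)$, analytic off these lines, with

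$$Y_+=Y_-L\ \text{ on }\operatorname{Im}\zeta=1,\qquad Y_+=Y_-L^*\ \text{ on }\operatorname{Im}\zeta=-1,\qquad Y(\infty)=I .$$

This is the Painlevé II problem with Stokes multipliers $(\rho,0,-\rho)$. Its transcendent is the purely imaginary Ablowitz-Segur solution $ip$. We use the following known facts; see [19, Theorem 5.6] and [3, Section 1, proof of Theorem 2.1, and Theorem 3.1].

- The problem has a unique solution for every real $\tau$, and $\det Y=1$.
- It satisfies $Y_\tau=-i\zeta[\sigma_3,Y]+p(\tau)RY$.
- As $\tau\to+\infty$, $Y\to I$ uniformly near $\zeta=0$.
- The improper integral $\int_{\mathbb R}p$ equals $\arctan\rho=\alpha$.

Define $N=Y$ for $|\operatorname{Im}\zeta|>1$, $N=YL$ for $0<\operatorname{Im}\zeta<1$, and $N=Y(L^*)^{-1}$ for $-1<\operatorname{Im}\zeta<0$. Then $N$ is analytic off $\mathbb R$, and $N_+=N_-L^*L$ on $\mathbb R$. In the next lemma, $P$ and $P_+$ are regarded as $2\times2$ matrices on the span of $e_1,e_2$.

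**Lemma 6.1.**

(a) *$\|N\|=\|N^{-1}\|\le1+\rho$ for all $\zeta$ and $\tau$.*

(b) *On the real interval $|\zeta|\le\frac12(1+|\tau|)^{-1}$, the functions $N_\pm$ and their inverses have Lipschitz constant at most $C(1+|\tau|)$.*

(c) *$Y(0)=e^{-\vartheta R}$. For fixed $\tau$, as $\zeta\to0$ in the upper half-plane,*

$$Y(0)^{-1}N(\zeta)e_2=e_2+2i\zeta\int_\tau^\infty(P-P_+)\,d\tau'\,e_2+O(\zeta^2).$$

*Proof.* By uniqueness, $Y(\bar\zeta)^\dagger Y(\zeta)=I$. So $Y$ is unitary on $\mathbb R$, and $\|N_\pm\|\le1+\rho$ there. For fixed $\tau$, $N$ is bounded in each half-plane. The Phragmén-Lindelöf principle and $\det N=1$ give (a).

On the disc $|\zeta|<(1+|\tau|)^{-1}$ the phase $\varphi$ is bounded. By (a), the analytic function $Y$ is then bounded on this disc, uniformly in $\tau$. Cauchy's estimates give (b).

At $\zeta=0$ the differential equation is $Y(0)_\tau=pRY(0)$. As in [3], this gives $Y(0)=e^{-\vartheta R}$. Hence $Y(0)^{-1}e_1=\mathbf n$ and $Y(0)^{-1}\sigma_3Y(0)=2P-I$.

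Let $Z=Y(0)^{-1}Y_\zeta(0)$. Differentiating the equation for $Y$ in $\zeta$ gives

$$Z_\tau=-i\big(Y(0)^{-1}\sigma_3Y(0)-\sigma_3\big)=-2i(P-P_+),\qquad Z(+\infty)=0 .$$

Since $Le_2=e_2$, we have $Ne_2=Ye_2$ just above the real axis, and (c) follows. ∎

## 7. Long-time behavior of the polarization

**Theorem 7.1.** *Let $q$ be the solution of (1.1) with initial datum as in (1.2) and (1.3), and let $P$ be given by (1.4). Put*

$$X(x,t)=\int_x^\infty\left[(qq^\dagger)(y,t)-P\Big(\frac{y-3t}{(3t)^{1/3}}\Big)\right]dy .$$

*Then, for all $x\in\mathbb R$ and $t\ge2$,*

$$\|X(x,t)\|\le C\big(\log^2t+\log(2+|x|)\big).$$

*Proof.* Put

$$\tau=\frac{x-3t}{(3t)^{1/3}},\qquad \zeta=\frac{(3t)^{1/3}}2z,\qquad T=(3t)^{1/3}+|x-3t|,\qquad r=\frac{r_0}{\Lambda}.$$

By (2.1), $\theta_2-\theta_1=2\varphi$. Therefore the model

$$M^P(z)=\big(Y(0)^{-1}N(\zeta)\big)\oplus I_{n-1}$$

satisfies (5.1) with $J$ replaced by $\Gamma^\dagger\Gamma$. It also has the same one-sided limits at $z=0$ as $M$, namely $\Gamma$ and $(\Gamma^\dagger)^{-1}$.

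Consider $S=M(M^P)^{-1}$ in the two half-discs of radius $r$. By Theorem 4.1 and Lemma 6.1(a), $\|S\|\le C$. Moreover $S\to I$ as $z\to0$, and on $(-r,r)$

$$S_+=S_-(I+\Delta),\qquad \Delta=M^P_-\,e^{i\Theta}(J-\Gamma^\dagger\Gamma)e^{-i\Theta}\,(M^P_+)^{-1}.$$

Lemma 3.1 gives $\Delta=O(|z|)$.

We next remove the linear part of $\Delta$. Since $J_1$ is block diagonal, $e^{i\Theta}J_1e^{-i\Theta}$ involves only the exponentials $e^{\pm2i\varphi}$. For $|z|\le1/T$ these equal $1+O(T|z|)$. By Lemma 6.1(b), $M^P_\pm$ and their inverses also differ from their values at $0$ by $O(T|z|)$ in this range. Hence

$$\Delta=z\Delta_1+O(Tz^2),\qquad \Delta_1=(\Gamma^\dagger)^{-1}J_1\Gamma^{-1}.$$

For $|z|>1/T$ the same estimate follows from $\Delta=O(|z|)$.

Let $\widetilde S=S(I-z\Delta_1)$ in the upper half-disc and $\widetilde S=S$ in the lower one. Then $\|\widetilde S\|\le C$, and

$$\|\widetilde S_+-\widetilde S_-\|\le C\min\{|z|,Tz^2\}.$$

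Apply Cauchy's formula (5.3) to $\widetilde S$ at $z=i\epsilon$, with $0<\epsilon<r/2$, and subtract its limit as $\epsilon\to0$. Since $|s-i\epsilon|\ge|s|$ for real $s$, we obtain

$$\frac{\|\widetilde S(i\epsilon)-I\|}{\epsilon}\le\frac Cr+C\int_0^r\frac{\min\{s,Ts^2\}}{s^2}\,ds\le C(\Lambda+\log T).$$

It follows that

$$\|M(i\epsilon)-M^P(i\epsilon)\|\le C\epsilon(\Lambda+\log T).$$

Divide by $\epsilon$ and let $\epsilon\to0$ with $(x,t)$ fixed. This shows that the coefficients of $z$ in $M$ and $M^P$ differ by $O(\Lambda+\log T)$.

We compare these coefficients in rows $1,\dots,n$ and columns $2,\dots,n$. By (2.4) and $P_+E_+=0$, the block of $M$ is

$$i\int_x^\infty(qq^\dagger-P_+)\,dy\,E_+ .$$

By Lemma 6.1(c), and because $(P-P_+)e_j=0$ for $j\ge3$, the block of $M^P$ is

$$i(3t)^{1/3}\int_\tau^\infty(P-P_+)\,d\tau'\,E_+ .$$

Their difference is $iXE_+$, so $\|XE_+\|\le C(\Lambda+\log T)$.

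The matrix $X$ is Hermitian, so this bounds all its entries except $X_{11}$. Finally, (5.2) gives

$$\operatorname{tr}X=\int_x^\infty(|q|^2-1)\,dy=O(\Lambda),$$

which bounds $X_{11}$. Since $\log T\le C(\log t+\log(2+|x|))$, the theorem follows. ∎

**Corollary 7.2.** *As $t\to\infty$, the matrix $(qq^\dagger)(3t+(3t)^{1/3}\tau,t)$ converges to $P(\tau)$ in the sense of distributions in $\tau$. Moreover, fix $\tau_0>0$ and let $I_t=\{x:|x-3t|\le\tau_0(3t)^{1/3}\}$. Then, for $t\ge2$,*

$$\int_{I_t}|q-Pq|^2\,dx\le C_{\tau_0}\log^2t,\qquad \int_{I_t}|q|^2\,dx=2\tau_0(3t)^{1/3}+O(\log^2t),$$

*where $P$ is evaluated at $(x-3t)/(3t)^{1/3}$.*

*Proof.* We have $qq^\dagger-P=-X_x$, and $\|X\|\le C_{\tau_0}\log^2t$ on $I_t$. Integrating by parts against a test function of $\tau$ gives the first claim, with error $O(t^{-1/3}\log^2t)$.

Next,

$$|q-Pq|^2=\operatorname{tr}\big[(I-P)(qq^\dagger-P)\big]=-\operatorname{tr}\big[(I-P)X_x\big].$$

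The total variation of $P$ on $I_t$ does not depend on $t$, so an integration by parts gives the first estimate. The second estimate follows from (5.2). ∎

Thus, inside the wall, the component of $q$ orthogonal to $\mathbf n(\tau)$ tends to zero in mean square. For real boundary vectors that form an obtuse angle, the line spanned by $q$ turns through the supplementary acute angle, because $\cos\alpha=|q_+^\dagger q_-|$.

## 8. Conclusion

We have treated the focusing cmKdV equation with any number of components and with non-parallel, non-orthogonal NZBCs, without spectral assumptions. The solution is global, obeys the logarithmic bounds (5.2), and is recovered from a uniquely solvable RH problem. Its polarization develops a Painlevé II wall whose position, width and profile are determined by the boundary vectors alone.

The argument rests on two facts. The fundamental solution is unitary for real $k$, and the phase $\theta_1$ is real on the branch cut. Together they allow a maximum principle to replace the analysis of solitons, stationary points and branch points.

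Our asymptotic formula is an integrated one, and we do not claim pointwise convergence; the hypotheses do not exclude localized waves that travel with the wall. We also do not know whether the error $\log^2t$ is optimal. Orthogonal boundary vectors, for which $\tan\alpha$ is infinite, and boundary vectors of unequal length are not covered.
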